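\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ques}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Near vs.\ almost Poisson commutativity]{An elementary proof of the gap between near and almost Poisson commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky showed that every symplectic manifold of dimension at least $4$ carries pairs of functions with arbitrarily small Poisson bracket which stay at uniform distance $1/2$ from the commuting pairs, and he gave almost matching bounds for their profile functions. We give a short proof of his theorem, with the same constants, by following a single Hamiltonian trajectory. Beyond calculus, the proof needs only Darboux's theorem and Brouwer's fixed point theorem.
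\end{abstract}

\maketitle

\section{Introduction and results}

A basic phenomenon of function theory on symplectic manifolds is the $C^0$-rigidity of the Poisson bracket~\cite{CV,EP1,B1}. Although $\{f,g\}$ is built from derivatives, its uniform norm $\|\{f,g\}\|$ cannot drop by much under sufficiently small uniform perturbations of $f$ and $g$. In 2009 Polterovich asked whether, conversely, this norm controls the size of the perturbation needed to make the functions commute (see~\cite{Z,B2}).

\begin{ques}\label{Q}
Given a closed symplectic manifold, is there a number $C$ such that every pair of smooth functions with $\|\{f,g\}\|=1$ lies within uniform distance $C$ of a Poisson commuting smooth pair?
\end{ques}

Zapolsky~\cite{Z} proved that this is so on surfaces. In higher dimensions the question was settled by the following theorem, and the purpose of this note is to give it an elementary proof.

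\begin{theorem}[Buhovsky~\cite{B2}]\label{T}
Suppose that $(M,\omega)$ is symplectic, $\dim M=2n\geqslant4$, and $0<p<q$. One can find $f,g\in C_c^\infty(M)$ with $\|f\|=\|g\|=1$ and $\|\{f,g\}\|=q$ for which
\begin{equation}\label{E:main}
\frac12-\frac{s}{2p}\leqslant\rho_{f,g}(s)\leqslant\frac12-\frac{s}{2q}
\qquad\text{for all } s\in[0,q].
\end{equation}
\end{theorem}

\noindent The \emph{profile function} in this statement was introduced in~\cite{BEP}:
$$
\rho_{f,g}(s)=\inf\big\{\|F-f\|+\|G-g\| \;:\; F,G\in C_c^\infty(M),\ \|\{F,G\}\|\leqslant s\big\}.
$$

In particular $\rho_{f,g}(0)=1/2$. The rescaled pair $(f/\sqrt q,\,g/\sqrt q)$ therefore has a bracket of norm $1$ and lies at distance $1/(2\sqrt q)$ from the commuting pairs. Letting $q\to0$ gives

\begin{corollary}[\cite{B2}]
On no manifold of dimension at least $4$ does a constant as in Question~\ref{Q} exist.
\end{corollary}

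The substance of Theorem~\ref{T} is the lower bound. In~\cite{B2} it is deduced from the value of the invariant $pb_4$ for a stabilized quadrilateral, which is computed, following~\cite{BEP}, by deforming the symplectic form and using pseudo-holomorphic curves. Later estimates of this kind~\cite{EP2,EGM} pass from $pb_4$ to Lagrangian isotopies and then apply a rigidity theorem for Lagrangian submanifolds.

The proof below uses none of this. We place a long thin piece of $T^*\T^n$ in $M$, and take for $f$ a bump function of the momenta and for $g$ a bump function of one angle $x_1$. Any $G$ with $\|G-g\|<1/2$ can be unfolded into a circle-valued Hamiltonian homotopic to $x_1$. Like $x_1$ itself, this Hamiltonian has a trajectory that goes from $\{f=1\}$ to $\{f=0\}$ in time at most $1/p$, and integrating $dF$ along it gives the lower bound. The trajectory is found by a finite-dimensional saddle point argument, which we give in full, so that no rigidity theorem is quoted.

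\begin{remark}
What is new here is this direct route, rather than its ingredients. Proposition~\ref{P} is a case of Chaperon's intersection theorem for the zero section of $T^*\T^n$~\cite{C1}, which builds on Conley and Zehnder~\cite{CZ}. Our proof of it is a stripped-down form of Chaperon's broken geodesics method~\cite{C2}, with the standard discrete action (see~\cite{MS}) and the linking argument of Rabinowitz's saddle point theorem~\cite{R}. The relation between Poisson brackets and Hamiltonian chords comes from~\cite{BEP}. The closest precedent for our lower bound is Polterovich's use of Lagrangian intersections to estimate the bracket of a function with a closed $1$-form~\cite{P}; see also~\cite{EGM} and~\cite[Section 5.2]{MO}. Lemma~\ref{L} is an explicit variant of the construction in~\cite{B2}, where the curve $z\mapsto(z^m,z)$ is thickened by small annuli. The upper bound in~\eqref{E:main}, and the elementary passage from~\eqref{E:product} to the lower bound, are as in~\cite{BEP,B2}.
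\end{remark}

\section{Proofs}

We fix some notation. Let $\T=\R/2\mathbb{Z}$. The manifold $T^*\T^n=\T^n\times\R^n$ has coordinates $(x,y)$ and symplectic form $\sum dy_j\wedge dx_j$. Put $e=(1,0,\dots,0)\in\R^n$. The circle-valued Hamiltonian $x_1$ generates the flow $(x,y)\mapsto(x,y-te)$, which carries $\{y=0\}$ to $\{y=-Te\}$ in time $T$. At least one such trajectory survives when $x_1$ is replaced by $x_1+K$, however large $K$ is.

\begin{proposition}\label{P}
For every $K\in C_c^\infty(T^*\T^n)$ and every $T>0$, the Hamiltonian system of $x_1+K$,
$$
\dot x=\partial_yK,\qquad \dot y=-e-\partial_xK,
$$
has a solution with $y(0)=0$ and $y(T)=-Te$.
\end{proposition}

\begin{proof}
Put $\eta=y+te$ and $K_t(x,\eta)=K(x,\eta-te)$. We must find a trajectory of $X_t=(\partial_\eta K_t,-\partial_xK_t)$ with $\eta(0)=\eta(T)=0$. Fix an integer $N\geqslant1$ and let $\tau=T/N$. Consider the function
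$$
S=\sum_{k=1}^N\Big(\langle\xi^k,\eta^k\rangle-\tau K_{k\tau}(x^k,\eta^k)\Big),
\qquad x^k:=x^0+\xi^1+\dots+\xi^k,
$$
of the variables $x^0\in\T^n$ and $\xi^1,\eta^1,\dots,\xi^N,\eta^N\in\R^n$.

We first show that $S$ has a critical point. The substitution $\xi^k=a^k+b^k$, $\eta^k=a^k-b^k$ gives
$$
S(x^0,a,b)=|a|^2-|b|^2+R(x^0,a,b),\qquad a,b\in\R^{nN},
$$
where $R$ and $\nabla R$ are bounded. In particular $|\nabla S|\to\infty$ at infinity. So if $S$ has no critical point, the vector field $-\nabla S/|\nabla S|^2$ is bounded. Its flow at time $\sigma=2\|R\|+1$ is then a map $\psi$ which moves points a bounded distance and satisfies $S\circ\psi=S-\sigma$. Let $P(b)$ be the $b$-component of $\psi(0,0,b)$. The continuous map $b\mapsto b-P(b)$ is bounded, so by Brouwer's theorem it has a fixed point $b$. Then $P(b)=0$, and
$$
-\|R\|\leqslant S(\psi(0,0,b))=S(0,0,b)-\sigma\leqslant\|R\|-\sigma,
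$$
contrary to the choice of $\sigma$.

At a critical point, differentiation in $\eta^k$ and in $\xi^k$ gives
$$
\xi^k=\tau\,\partial_\eta K_{k\tau}(x^k,\eta^k),\qquad
\eta^k=\tau\sum_{j=k}^N\partial_xK_{j\tau}(x^j,\eta^j),
$$
and differentiation in $x^0$ then gives $\eta^1=0$. Set $\eta^{N+1}=0$. The equations say that the step from $(x^{k-1},\eta^k)$ to $(x^k,\eta^{k+1})$ is $\tau X_{k\tau}(x^k,\eta^k)$, for $k=1,\dots,N$. These steps form a polygonal path $\gamma_N:[0,T]\to T^*\T^n$, with $\gamma_N(k\tau)=(x^k,\eta^{k+1})$, whose two ends lie on the torus $\{\eta=0\}$. Since $X$ is bounded and Lipschitz in $(t,x,\eta)$, between the vertices we have $\dot\gamma_N(t)=X_t(\gamma_N(t))+O(1/N)$ uniformly in $t$. By the Arzel\`a--Ascoli theorem a subsequence of the $\gamma_N$ converges uniformly. The limit $\gamma$ has both ends on $\{\eta=0\}$ and satisfies $\gamma(t)=\gamma(0)+\int_0^tX_{t'}(\gamma(t'))\,dt'$, so it is the required trajectory.
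\end{proof}

The assumption on the dimension enters only in the next lemma.

\begin{lemma}\label{L}
Let $\dim M=2n\geqslant4$ and $T>0$. For some $\delta>0$, the open subset
$$
U=\T^n\times(-2T,2T)\times(-2\delta,2\delta)^{n-1}
$$
of $T^*\T^n$ embeds symplectically into $M$.
\end{lemma}

\begin{proof}
By Darboux's theorem, $M$ contains a copy of
$$
B=\{(z,w)\in\C\times\C^{n-1} : |z|,|w|<\epsilon\}
$$
for some $0<\epsilon<1$. Take an integer $m>(1+8T/\pi)/\epsilon^2$, and let $D$ be the set of those $w\in\C^{n-1}$ with $|w|<\epsilon$ whose first coordinate lies in the open sector $0<\arg w_1<2\pi/m$. Define $\phi:\T\times(-2T,2T)\times D\to B$ by
$$
\phi(x_1,y_1,w)=\big(re^{\pi imx_1},\,e^{\pi ix_1}w\big),\qquad
mr^2+|w|^2=1+\tfrac2\pi(y_1+2T),
$$
where the second equation determines a smooth function $r$ with $0<r<\epsilon$. If $\lambda=\frac12\sum\operatorname{Im}(\bar z_j\,dz_j)$ denotes the standard primitive of the symplectic form, on $\C^n$ or on $D$, then
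$$
\phi^*\lambda=\tfrac\pi2(mr^2+|w|^2)\,dx_1+\lambda|_D=(y_1+\mathrm{const})\,dx_1+\lambda|_D .
$$
Hence $\phi$ is symplectic. It is also injective. Indeed, if $\phi(x_1,y_1,w)=\phi(x_1',y_1',w')$, then $\zeta=e^{\pi i(x_1-x_1')}$ satisfies $\zeta^m=1$ and $w'=\zeta w$. The sector condition forces $\zeta=1$, so $x_1=x_1'$ and $w=w'$, and then the value of $r$ gives $y_1=y_1'$.

Finally, the annulus $\T\times(-2\delta,2\delta)$ is symplectomorphic to a punctured disc of area $8\delta$. For small $\delta$, a product of $n-1$ such discs fits into the non-empty open set $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Apply Lemma~\ref{L} with $T=1/p$, and regard $U$ as an open subset of both $T^*\T^n$ and $M$. The angle $x_1$ will be represented by a number in $[-1,1]$. Let
$$
W=\T^n\times[-T,T]\times[-\delta,\delta]^{n-1},
$$
and choose $h\in C_c^\infty(U)$ with $0\leqslant h\leqslant1$ and $h=1$ on an open neighborhood $W'$ of $W$. Since $q/p>1$, there is a smooth function $u:\R\to[0,1]$, supported in $(-1,1)$, with $u(0)=1$ and $\|u'\|=\sqrt{q/p}$. Define
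$$
f=u(py_1)\,u(y_2/\delta)\cdots u(y_n/\delta),\qquad g=u(x_1)\,h
$$
on $U$, and extend $f,g,h$ by zero to $M$. Clearly $\|f\|=\|g\|=1$. The function $f$ is supported in the interior of $W$, and there
$$
|\{f,g\}|=p\,|u'(py_1)|\,|u'(x_1)|\,u(y_2/\delta)\cdots u(y_n/\delta).
$$
Thus $\|\{f,g\}\|=p\|u'\|^2=q$.

Fix $s\in[0,q]$. For the upper bound in~\eqref{E:main}, take $F=f$ and $G=\frac sq\,g+\frac12(1-\frac sq)h$. As $\{f,h\}=0$, we have $\|\{F,G\}\|=s$, while $G-g=(1-\frac sq)(\frac12-u(x_1))h$ has norm at most $\frac12-\frac s{2q}$.

For the lower bound, let $F,G\in C_c^\infty(M)$ be any pair with $\|\{F,G\}\|\leqslant s$, and put $\alpha=\|F-f\|$ and $\beta=\|G-g\|$. We have to show that $\alpha+\beta\geqslant\frac12-\frac s{2p}$, so we may assume that $\alpha,\beta<\frac12$. Given $c>1/(1-2\beta)$, choose a smooth function $v:\R\to[0,1]$ with $|v'|\leqslant c$ which equals $1$ near $(-\infty,\beta]$ and $0$ near $[1-\beta,\infty)$.

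\begin{claim}\label{Cl}
There exists $K\in C_c^\infty(T^*\T^n)$ such that at each point of $W$ we have $dx_1+dK=\pm\,v'(G)\,dG$.
\end{claim}

\begin{proof}
On $W'$, where $g=u(x_1)$, set
$$
K=\sign(x_1)\,v(G)-x_1 .
$$
Along $\{x_1=0\}$ we have $G\geqslant1-\beta$, so nearby $v(G)=0$ and $K=-x_1$. Along $\{x_1=\pm1\}$ we have $G\leqslant\beta$, so nearby $v(G)=1$ and $K=\pm1-x_1$; these two expressions agree under the identification $x_1\sim x_1+2$. Hence $K$ is well defined and smooth on $W'$, and it satisfies the stated identity. Now multiply it by a function in $C_c^\infty(W')$ that equals $1$ near $W$.
\end{proof}

Let $\gamma:[0,T]\to T^*\T^n$ be the trajectory of $x_1+K$ given by Proposition~\ref{P}. It starts on $\{y=0\}$, inside $W$, and ends on $\{y=-Te\}\subset\partial W$. Let $t_0\leqslant T$ be the first time at which it meets $\partial W$. Then $f(\gamma(0))=1$ and $f(\gamma(t_0))=0$. Up to time $t_0$ the trajectory lies in $W$, where by Claim~\ref{Cl} its velocity is $\pm v'(G)$ times the Hamiltonian vector field of $G$. Therefore
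$$
1-2\alpha\leqslant F(\gamma(0))-F(\gamma(t_0))
\leqslant\int_0^{t_0}\big|v'(G)\,\{F,G\}\big|(\gamma(t))\,dt\leqslant\frac{cs}{p}.
$$
Letting $c$ decrease to $1/(1-2\beta)$, we obtain
\begin{equation}\label{E:product}
(1-2\alpha)(1-2\beta)\leqslant\frac sp .
\end{equation}
The left-hand side is at least $1-2(\alpha+\beta)$, and so $\alpha+\beta\geqslant\frac12-\frac s{2p}$.
\end{proof}

\end{document}
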